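\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Planar Polynomial Gradients of Every Degree\\ are Generically Morse--Smale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A saddle connection of a gradient flow is easily destroyed by a localized perturbation. No such perturbation is available when the potential must remain a polynomial of a given degree. In this work, we prove that, in every degree, the polynomials on the plane whose Euclidean gradient is Morse--Smale contain an open dense set of full measure. Chicone established genericity for cubic potentials in 1979. Our proof first replaces variations of the potential by variations of a constant metric. A connection which survives all small variations is then continued analytically until the metric degenerates, where a slow-fast argument rules it out. The main difficulty is that the connection may run into other saddles on the way. As a consequence, the minimum energy paths of a generic planar polynomial potential alternate between minima and saddles.
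\end{abstract}

\begin{center}
\begin{small}
\textbf{Keywords:} polynomial gradient system, Morse--Smale property, heteroclinic orbit, Dulac map, holonomy, minimum energy path.
\end{small}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Transversality in a fixed degree: the problem}

The global picture of a gradient flow is organized by its critical points and by the orbits which connect them. For a potential $V:\R^2\to\R$, the field $-\nabla V$ is called \emph{Morse--Smale} if $V$ has finitely many critical points, all nondegenerate, and no orbit connects two saddles. On closed surfaces, this property is generic among smooth gradients by the work of Smale~\cite{Sma61}, see also~\cite{Pei62}. The proof modifies the system in a small neighbourhood of a point of each unwanted connection.

It is natural to ask whether the same holds among polynomials of a fixed degree. For general planar polynomial vector fields, one can break connections by rotating the field~\cite{Duf53}, and this leads to the genericity theorems of~\cite{Sha87,Sot85}. However, a rotated gradient is in general not a gradient. Chicone~\cite{Chi79} proved that quadratic gradients, that is, gradients of cubic potentials, are generically Morse--Smale. The structural stability of polynomial gradients was studied further in~\cite{ChiSha82,Sha90}. To the best of our knowledge, genericity has remained open for potentials of degree four and higher.

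In this work, we settle the question in all degrees. Let $P_d$ be the space of real polynomials of degree at most $d$ in two variables.

\begin{theorem}
\label{th:main}
For every $d\geq 2$ there is an open dense set $\mathcal U_d\subset P_d$, of full Lebesgue measure, such that $-\nabla V$ is Morse--Smale on $\R^2$ for all $V\in\mathcal U_d$.
\end{theorem}

\subsection{Transversality in a fixed degree: general strategy}

To first order, the splitting of a connection is given by finitely many Melnikov integrals along an unknown transcendental curve, and nothing obvious prevents all of them from vanishing. We do not estimate these integrals. We suppose that a connection exists for an open set of parameters, and we follow it to a distant part of the parameter space where it cannot exist. This scheme goes back to Petrovskii and Landis, and was carried out for polynomial automorphisms of $\C^2$ by Buzzard, Hruska and Ilyashenko~\cite{BuzHruIly05}.

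Our continuation is real, and uses only linear changes of the variables of $V$. These preserve the degree. They amount to keeping $V$ fixed and varying a constant metric, so the critical points do not move. The continuation may still stop along a curve of metrics, where the connection runs into other saddles. We show that it then meets exactly one new saddle, and that its complex leaf closes up near this saddle. This new relation can itself be continued, along an explicit curve which leaves every compact set of metrics. If it is interrupted in turn, the saddle responsible has a strictly larger critical value, so the process terminates.

\subsection{Main contributions and outline}

The paper contains the following results:
\begin{itemize}
\item We prove Theorem~\ref{th:main}.
\item We show that, for almost every potential, small linear changes of variables already suffice to remove all saddle connections (Theorems~\ref{th:metric} and~\ref{th:generic}).
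\item We deduce the generic shape of minimum energy paths, and the density of structural stability among polynomial gradients of a given degree (Corollary~\ref{cor:applications}).
\end{itemize}

Section~\ref{sec:background} recalls what we need about gradient flows and hyperbolic saddles. Section~\ref{sec:steps} states our generic assumptions and treats degenerate metrics. The continuation is carried out in Section~\ref{sec:continuation}, and the assumptions are verified in Section~\ref{sec:generic}. In Section~\ref{sec:conclusions} we finish the proof and discuss possible extensions. The case $d=2$ is trivial, so we assume $d\geq 3$ from now on.

\section{Background}
\label{sec:background}

\subsection{Gradient flows for constant metrics}
\label{sec:metrics}

We write $V_d$ for the homogeneous part of degree $d$ of $V$. Let $\cP\subset P_d$ be the set where $\nabla V_d\neq 0$ on $\R^2\setminus\{0\}$, and let $\cO\subset\cP$ be the set where, in addition, all critical points are nondegenerate. Both sets are open and of full measure. On $\cP$ we have $|\nabla V(z)|\to\infty$ as $|z|\to\infty$, locally uniformly in $V$.

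Let $\cH$ be the set of positive definite symmetric $2\times 2$ matrices of determinant one. For $V\in\cO$ and $G\in\cH$ we consider
\begin{equation*}
X_G=-G\nabla V .
\end{equation*}
This field is linearly conjugate to $-\nabla(V\circ G^{1/2})$. If we use $v=V(z)$ as time, its orbits solve
\begin{equation}
\label{eq:level}
\frac{dz}{dv}=\frac{G\nabla V}{\langle\nabla V,G\nabla V\rangle}.
\end{equation}
The right-hand side is bounded at infinity, so no orbit escapes while $V$ stays bounded. Hence the usual compactness property holds. When the parameters $(V,G)$ and the end points converge, orbit segments converge along a subsequence to a \emph{broken orbit}, whose intermediate critical points are saddles. In particular, having a saddle connection is a closed condition in $\cO\times\cH$.

The local invariant manifolds of a saddle are analytic and depend analytically on parameters, see~\cite{CabFonLla03,IlyYak08}. The same is true of the point where a separatrix crosses a level curve. Consider an unstable and a stable separatrix, followed continuously over a ball of parameters. The set of parameters for which they coincide is, near each of its points, the zero set of an analytic function. Therefore
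\begin{equation}
\label{eq:dichotomy}
\text{this set either has measure zero or has an interior point.}
\end{equation}

Let $q$ be a saddle with Hessian $H_q$, and put $N_q=H_q/\sqrt{-\det H_q}$. The \emph{null directions} of $q$ are the two lines on which the quadratic form $H_q$ vanishes. If $-\mu_s<0<\mu_u$ are the eigenvalues of $X_G$ at $q$, the \emph{hyperbolicity ratio} is $\lambda_q(G)=\mu_s/\mu_u$. It satisfies
\begin{equation}
\label{eq:ratio}
\lambda_q^{1/2}-\lambda_q^{-1/2}=T_q,\qquad T_q(G)=\operatorname{tr}(GN_q).
\end{equation}
For a set $S$ of saddles we write $\Lambda_S=\prod_{q\in S}\lambda_q$.

After a linear change of variables of determinant $\pm1$, we have
\begin{equation}
\label{eq:adapted}
N_q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
G=\begin{pmatrix}\kappa\tau&\rho\\ \rho&\kappa/\tau\end{pmatrix},\qquad \kappa=\sqrt{1+\rho^2}.
\end{equation}
We call $(\rho,\tau)\in\R\times(0,\infty)$ the coordinates on $\cH$ \emph{adapted to $q$}. Since $T_q=2\rho$, the ratio $\lambda_q$ depends only on $\rho$, and has positive derivative. As $\tau\to\infty$ with $\rho$ fixed, $G/\|G\|$ tends to a rank one matrix whose image is a null direction of $q$.

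\subsection{Passing a hyperbolic saddle}
\label{sec:saddle}

Let $G(s)$ be an analytic family of metrics, defined near $s=0$, and let $\lambda(s)$ be the ratio of a saddle $q$. Choose analytic transversals to a stable and to an unstable separatrix of $q$. We give them analytic coordinates which vanish on the separatrices and are positive in the sector between them. The flow from the first transversal to the second defines the \emph{Dulac map} $D(x,s)$ for small $x>0$.

We use the finitely smooth normal form of Ilyashenko and Yakovenko~\cite{IlyYak91}, see also~\cite[Chapter~5]{Rou98}. For every $N$, and for $s$ near $0$, a change of coordinates and of time, jointly $C^N$ in the point and in $s$, brings the family near $q$ to the form
\begin{equation}
\label{eq:normal}
x'=x,\qquad y'=y\Big(-\lambda(s)+\sum_{i=1}^{l}\alpha_i(s)(x^ay^b)^i\Big),
\end{equation}
with smooth $\alpha_i$. Here $\lambda(0)=a/b$ in lowest terms, and the sum is absent if $\lambda(0)$ is irrational.

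All asymptotics below are for $s\to0^+$. A function $f(s)$ has \emph{order} $m$ if $f(s)/s^m$ has a finite nonzero limit. A \emph{Puiseux series} is a convergent power series in $s^{1/r}$, for some integer $r\geq1$.

\begin{lemma}
\label{lem:dulac}
Let $x(s)>0$ tend to zero and let $y(s)=D(x(s),s)$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda(0)\notin\Q$, then for every $N$ we can write $D(x,s)=\psi(\varphi(x,s)^{\lambda(s)},s)$, where $\varphi$ and $\psi$ are $C^N$ families of diffeomorphisms fixing $0$.
\item The function $x$ has order $m>0$ if and only if $y$ has order $\lambda(0)m$. In that case, for any $E(s)\to0$,
\begin{equation*}
\log D\big(x(1+E),s\big)-\log D(x,s)=(\lambda(0)+o(1))E .
\end{equation*}
\item If $\lambda(0)\in\Q$ and $x$ is a Puiseux series, then for every $K$ the function $\log y$ equals, up to $O(s^K)$, a polynomial in $\log s$ and in some $s^{1/n}$.
\end{enumerate}
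\end{lemma}
\begin{proof}
After a scaling, the sum in~\eqref{eq:normal} is small on the unit square. We have $D=\psi(D^0(\varphi(x,s),s),s)$, where $D^0$ is the map of~\eqref{eq:normal} from $\{y=1\}$ to $\{x=1\}$. In the irrational case $D^0=x^{\lambda(s)}$, which gives (i) and (ii).

In the rational case, the passage time from $(x,1)$ is $T=-\log x$. Write the second component at time $\theta T$ as $\exp(-\lambda(s)\theta T+W(\theta))$. Then $W(0)=0$ and
\begin{equation*}
W'=\sum_{i=1}^l\alpha_i\,x^{ai}\,T\,\big(e^{(a-b\lambda(s))T\theta+bW}\big)^i .
\end{equation*}
Therefore
\begin{equation*}
\log D^0=\lambda(s)\log x+F\big((a-b\lambda(s))T,\ \alpha_1x^aT,\ \ldots,\ \alpha_lx^{al}T\big),
\end{equation*}
where $F$ is analytic near $0$ and $F(0)=0$. By~\eqref{eq:normal}, $\log D$ and $\log x$ are comparable, so either hypothesis in (ii) places $x(s)$ between two positive powers of $s$. In this range the arguments of $F$ tend to zero, and so do their derivatives with respect to $\log x$. This proves (ii). Taylor's formula, with $N$ large, proves (iii).
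\end{proof}

The complexified stable manifold of $q$ is a disc, and a small positive loop around $q$ in this disc has a holonomy map, see~\cite{IlyYak08}. Transporting it along the real separatrix to our first transversal, we get a holomorphic germ $h_G(x)$, analytic in $G$, with
\begin{equation}
\label{eq:multiplier}
h_G(0)=0,\qquad h_G'(0)=\exp(-2\pi i/\lambda_q(G)).
\end{equation}

\begin{lemma}
\label{lem:holonomy}
Suppose that $x(s)>0$ and $y(s)=D(x(s),s)$ are both Puiseux series tending to zero. Then there is an integer $n\geq1$ such that $h_{G(s)}^n(x(s))=x(s)$ for all small $s>0$.
\end{lemma}
\begin{proof}
Replacing $s$ by a power, we may assume that $x$ and $y$ are analytic, of orders $m$ and $n$. We straighten the invariant manifolds analytically, divide the field by a unit, and rescale. In the variables $\xi=\log x$ and $\eta=\log y$, the complex leaves then solve
\begin{equation*}
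d\eta/d\xi=-f(e^\xi,e^\eta,s),
\end{equation*}
where $f$ is holomorphic and close to $\lambda(0)$ for $|x|,|y|<2$. In particular $|\arg f|<\pi/8$. We may take $\{y=1\}$ and $\{x=1\}$ as transversals, since this changes their coordinates analytically.

Put $\xi_s=\log x(s)$ and $\eta_s=\log y(s)$. Let $s$ be small and complex, with $|\arg s|<3\pi$. The segment from $\xi_s$ to $0$ is almost horizontal, so along it $|\arg(-d\eta)|<\pi/4$. The solution starting at $(\xi_s,0)$ therefore exists on the whole segment, and its final value is holomorphic in $\log s$. This value is $\eta_s$ for $s>0$, hence for all these $s$.

Now fix $s>0$ and let its argument increase by $2\pi$. We obtain a solution from $(\xi_s+2\pi im,0)$ to $(0,\eta_s+2\pi in)$. By periodicity, $(0,\eta_s)$ is thus joined within its leaf both to $(\xi_s,0)$ and to $(\xi_s+2\pi im,-2\pi in)$. Along both paths, $\eta$ stays in the triangle
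\begin{equation*}
\{\eta:\ |\arg(\eta-\eta_s)|\leq\pi/4,\ \operatorname{Re}\eta\leq0\}.
\end{equation*}
The leaf through $(0,\eta_s)$ is a holomorphic graph $\xi=\Xi(\eta)$ over this triangle, because $\operatorname{Re}\xi$ decreases along the rays from $\eta_s$. Hence $e^{\Xi(0)}=e^{\Xi(-2\pi in)}=x(s)$. The segment from $-2\pi in$ to $0$ lies in the triangle and covers the circle $|y|=1$ exactly $n$ times, which proves the claim.
\end{proof}

\section{The main steps}
\label{sec:steps}

The proof of Theorem~\ref{th:main} has three steps:
\begin{enumerate}[label=(\Roman*)]
\item Select a set of potentials of full measure, defined by algebraic conditions.
\item For these potentials, exclude connections when the metric degenerates.
\item Continue a persistent connection to such metrics:
\begin{enumerate}[label=(\alph*)]
\item describe how it can break along a one-parameter family,
\item deduce what can stop the continuation in two parameters,
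\item continue this obstruction in turn.
\end{enumerate}
\end{enumerate}
In this section we state the conditions of step (I) and carry out step (II).

\subsection{Generic potentials}

Given orthonormal coordinates $(x,y)$, let $\cC=\{V_x=0\}$. A point of $\cC$ is \emph{special} if $V_yV_{xx}=0$ there. By an \emph{arc} we mean a nonconstant analytic arc in $\cH$. The letters $S,S'$ always denote disjoint nonempty sets of saddles.

\begin{definition}
\label{def:generic}
For $d\geq4$, we call $V\in\cO$ \emph{generic} if the following conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item There is no arc on which $\Lambda_S$ and $\Lambda_{S'}$ are both rational constants.
\item There is no arc on which $\Lambda_S$ is a rational constant and its differential on $\cH$ vanishes.
\item If $q\notin S\cup S'$ is a saddle and $m,m'>0$, there is no arc on which $\lambda_q$ and $m\Lambda_S-m'/\Lambda_{S'}$ are both constant.
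\item If the $x$-axis is parallel to a null direction of a saddle, then $V_d(1,0)\neq0$, $\nabla V_x\neq0$ on $\cC$, and no horizontal line contains two special points.
\end{enumerate}
For $d=3$ we only require (G4).
\end{definition}

Conditions on products of hyperbolicity ratios are familiar from Mourtada's work on polycycles~\cite{Mou91}. Here we cannot avoid a rational product, since we must cross curves in $\cH$. We can only avoid a second coincidence along the same curve.

\begin{remark}
\label{rem:cubic}
A cubic $V\in\cO$ has at most three saddles. Indeed, it has at most four critical points, and the sum of their indices is the degree of $\nabla V_3$ on a circle, which is at least $-2$.
\end{remark}

\subsection{Excluding connections for degenerate metrics}

When $G$ is almost of rank one, $X_G$ is a slow-fast system with critical curve $\cC$. An orbit leaving a saddle follows attracting branches of $\cC$, and we show that it cannot enter a second saddle in this way.

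\begin{proposition}
\label{prop:slowfast}
Let $V$ be generic, let $p\neq q$ be saddles, and let $(\rho,\tau)$ be adapted to $q$. For each fixed $\rho$ and all large $\tau$, the field $X_G$ has no orbit from $p$ to $q$.
\end{proposition}
\begin{proof}
We choose orthonormal coordinates in which $G/\|G\|\to\operatorname{diag}(1,0)$, so that (G4) applies. Let $\cC_\pm$ be the part of $\cC$ where $\pm V_{xx}>0$. We parameterize $\cC$ by the flow of $(V_{xy},-V_{xx})$. Along it,
\begin{equation}
\label{eq:alongC}
\dot V=-V_yV_{xx},\qquad \dot V_y=V_{xy}^2-V_{xx}V_{yy}.
\end{equation}
There are finitely many special points, since otherwise $V_{xx}$ would vanish on a piece of $\cC$, which would be horizontal. By~\eqref{eq:alongC}, $V_y$ increases through zero at a saddle, and therefore
\begin{equation}
\label{eq:sign}
(V-V(z))\,V_{xx}<0\quad\text{on $\cC\setminus\{z\}$ near any saddle $z$.}
\end{equation}

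Suppose that there are connections for a sequence $\tau_l\to\infty$. We write them as $c_l(v)$, for $V(q)\leq v\leq V(p)$, with $V(c_l(v))=v$.

\emph{The limit curve.} Far points of $\{V(q)\leq V\leq V(p)\}$ have directions close to a zero line of $V_d$. Such a line is not horizontal, and $\nabla V_d$ is nonzero and normal to it. Hence $|V_x|/|\nabla V|$ is bounded below at these points. By~\eqref{eq:level}, the curves $c_l$ are uniformly bounded. Let $L$ be a Hausdorff limit of their images.

Each set $L_v=L\cap\{V=v\}$ is connected, being a decreasing intersection of limits of the pieces $\{c_l(v'):|v'-v|\leq1/k\}$. Off $\cC$, the field~\eqref{eq:level} converges to $(1/V_x,0)$. Thus, if $L_v$ contains a point outside $\cC$, the $c_l$ converge near $v$ to a horizontal segment and $L_v$ is a point. Otherwise $L_v$ lies in the discrete set $\cC\cap\{V=v\}$ and is again a point. So $L$ is a continuous curve $c(v)$ between $q$ and $p$.

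A maximal open interval on which $c\notin\cC$ gives a horizontal segment, which we call a \emph{jump}. Since $V$ is monotone on it, its upper end (in the value of $V$) is not in $\cC_+$, and its lower end is not in $\cC_-$.

\emph{The contradiction.} Let
\begin{equation*}
v_*=\sup\big(\{V(q)\}\cup\{v<V(p):\ c(v)\in\cC_-\}\big),\qquad z=c(v_*)\in\cC .
\end{equation*}
By~\eqref{eq:sign} at $p$, we have $v_*<V(p)$. The upper end of a jump above $v_*$ is $p$ or a point where $V_{xx}=0$, so it is special. There are thus finitely many such jumps, and by (G4) their lower ends are nonspecial points of $\cC_+$. The point $z$ is not one of these ends, because it is $q$ or lies in the closure of $\cC_-$. It follows that $c(v)\in\cC_+$ for all $v$ slightly larger than $v_*$.

By~\eqref{eq:sign}, $z$ is not a saddle, so $z\neq q$. Since $z\notin\cC_-$, we also have $c(v)\in\cC_-$ for some values $v<v_*$ arbitrarily close to $v_*$. Hence $V_{xx}$ changes sign along $\cC$ at $z$. Then $z$ is not an extremum of $V$ either, so $V_y(z)\neq0$. By~\eqref{eq:alongC}, $V|_{\cC}$ has a strict local extremum at $z$. But we have just found points of $\cC$ near $z$ with values on both sides of $V(z)$.
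\end{proof}

\section{Continuation of connections}
\label{sec:continuation}

\subsection{Framework}

In this section $V$ is a fixed generic potential. As $\cH$ is simply connected, every separatrix can be followed over all of $\cH$. We fix an unstable separatrix $\Gamma_G$ of a saddle $p$.

Let $\delta>0$ be smaller than all positive differences of critical values. For a saddle $q$, let $\Sigma_q$ be the regular level curve $\{V=V(q)+\delta\}$. A stable separatrix $\Delta_G$ of $q$ meets $\Sigma_q$ at a point which is analytic in $G\in\cH$. We use the signed arclength $x$ from this point as a coordinate on $\Sigma_q$, and we write the holonomy $h_G$ in this coordinate. If $\Gamma_{G_0}=\Delta_{G_0}$, then for $G$ near $G_0$ the separatrix $\Gamma_G$ crosses $\Sigma_q$ at a point with analytic coordinate $x(G)$.

\begin{definition}
\label{def:contact}
The metric $G_0$ is a \emph{contact} of $\Gamma$ with $q$, of period $n$, if $\Gamma_{G_0}=\Delta_{G_0}$ for a stable separatrix $\Delta$ of $q$, the germ of $x(G)$ at $G_0$ is not identically zero, and
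\begin{equation*}
h_G^n(x(G))=x(G)\qquad\text{for all $G$ near $G_0$.}
\end{equation*}
\end{definition}

Periodic points of the holonomy appear whenever the ratio crosses a rational value. This is the materialization of resonances, see~\cite{IlyPya85}. A contact means that $\Gamma$ passes exactly through such a point for all nearby metrics.

\subsection{Breaking along a one-parameter family}

\begin{proposition}
\label{prop:passage}
Let $G(s)$ be analytic near $s=0$, let $q$ be a saddle, and let $w(s)\in\Sigma_q$ be given by Puiseux series. Suppose that $w(s)\in\Gamma_{G(s)}$ for small $s>0$, while $\Gamma_{G(0)}$ ends at a saddle $q_1$ with $V(q_1)>V(q)$. If $d\geq4$, assume that at $s=0$, for all $S,S'$:
\begin{enumerate}[label=(H\arabic*)]
\item $\Lambda_S$ and $\Lambda_{S'}$ are not both rational;
\item if $\Lambda_S$ is rational, then $\frac{d}{ds}\Lambda_S(G(s))\neq0$;
\item if a saddle outside $S\cup S'$ has a rational ratio, then $m\Lambda_S-m'/\Lambda_{S'}$ is irrational for all positive rational $m,m'$.
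\end{enumerate}
Then there is $n\geq1$ such that, for small $s>0$, the point where $\Gamma_{G(s)}$ crosses $\Sigma_{q_1}$ is fixed by $h^n_{G(s)}$.
\end{proposition}
\begin{proof}
The orbit from $p$ to $w(s)$ depends continuously on $s>0$, and there are finitely many broken orbits from $p$ to $w(0)$. Hence it converges to one of them. Let $q_1,\ldots,q_k$ be its intermediate saddles, $\lambda_i(s)$ their ratios, and put $q_{k+1}=q$.

For $0\leq i\leq k$, consider the point where $\Gamma_{G(s)}$ crosses $\Sigma_{q_{i+1}}$. For $i<k$, let $x_i$ be its signed distance along this curve to the stable separatrix of $q_{i+1}$. For $i>0$, let $y_i$ be its signed distance to the unstable separatrix of $q_i$. Put $y_0=x_k=0$. Then
\begin{equation}
\label{eq:chain}
x_i=y_i+g_i\quad(0\leq i\leq k),\qquad |y_i|=D_i(|x_{i-1}|,s)\neq0\quad(1\leq i\leq k),
\end{equation}
where $D_i$ is a Dulac map of $q_i$, and the $g_i$ are Puiseux series vanishing at $0$. If $k=1$, the conclusion follows from Lemma~\ref{lem:holonomy}. By Remark~\ref{rem:cubic}, this covers $d=3$. We now assume $k\geq2$ and derive a contradiction.

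\emph{Step 1: leading orders.} We read~\eqref{eq:chain} forwards, starting from $x_0=g_0$ and using Lemma~\ref{lem:dulac}(ii). As long as $y_i$ has irrational order, no cancellation with $g_i$ is possible, so either $x_i\sim y_i$ or $x_i\sim g_i$. Since $y_k=-g_k$, there is a first index $i_1\geq1$ such that $y_{i_1}$ has rational order. Let $i_0\leq i_1$ be the last index with $x_{i_0-1}\sim g_{i_0-1}$. For $i_0\leq i<i_1$, the functions $x_i\sim y_i$ have irrational order. The product of the $\lambda_i(0)$ over $I=\{i_0,\ldots,i_1\}$ is rational.

Reading backwards from $y_k=-g_k$, we find in the same way the last index $j_0\leq k$ such that $x_{j_0-1}$ has rational order, and the first index $j_1\geq j_0$ with $y_{j_1}\sim-g_{j_1}$. For $j_0\leq i<j_1$, the functions $x_i\sim y_i$ have irrational order. The product over $\{j_0,\ldots,j_1\}$ is rational too.

By the choice of $i_1$ and $j_0$, we have $i_1\leq j_1$ and $i_0\leq j_0$. By (H1) the two sets of indices meet, so $j_0\leq i_1$. If $i_0<j_0$, then $x_{j_0-1}$ would have irrational order. If $i_1<j_1$, then $y_{i_1}$ would. Hence $j_0=i_0$ and $j_1=i_1$.

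\emph{Step 2: $I$ has one element.} Suppose that it has at least two. Then every $\lambda_i(0)$ is irrational, by (H1) applied to $\{i\}$ and $I\setminus\{i\}$.

Call a function \emph{plain} if it is a finite linear combination of powers $s^\nu$, with real $\nu\geq0$, up to an error $o(s\log s)$. We say that $f$ has \emph{type} $(m,\beta)$ if
\begin{equation*}
\log|f|-m\log s-\beta\,s\log s
\end{equation*}
is plain. The type is unique when it exists. A function which has a type with $m>0$ is itself plain. By Taylor's formula, so is any sufficiently smooth function of $s$ and of such functions. This gives the following rules.
\begin{itemize}
\item A nonzero Puiseux series has a type with $\beta=0$.
\item If $f$ and $g$ have types and $f$ has the smaller order, then $f+g$ has the type of $f$. Indeed, $\log(1+g/f)$ is plain.
\item If $f>0$ has a type with $m>0$, then $\varphi(f,s)$ has the same type, for $\varphi$ as in Lemma~\ref{lem:dulac}(i) and $N$ large.
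\item If $f$ has type $(m,\beta)$, then $|f|^{\lambda(s)}$ has type $(\lambda(0)m,\ \lambda(0)\beta+\lambda'(0)m)$.
\end{itemize}
Thus $D_i$ and its inverse preserve the existence of a type, and $D_i$ adds $\lambda_i'(0)/\lambda_i(0)$ to the quotient $\beta/m$. Going forwards, $x_{i_0-1}$ has a type with $\beta=0$, and $y_{i_1}$ has a type with
\begin{equation*}
\frac{\beta}{m}=\sum_{i\in I}\frac{\lambda_i'(0)}{\lambda_i(0)} .
\end{equation*}
Going backwards, $y_{i_1}$ has the type of $g_{i_1}$, so this sum vanishes. This contradicts (H2).

\emph{Step 3: there is no other saddle.} We now have $I=\{j\}$ and $\lambda_j(0)\in\Q$. Write
\begin{equation*}
x_{j-1}=g_{j-1}(1+E_1),\qquad y_j=-g_j(1+E_2).
\end{equation*}
If $j=1$, then $E_1=0$. Otherwise, by Step 1, $E_1=y_{j-1}/g_{j-1}$ has a positive irrational order in $m\Lambda_S+\Q$, where $m>0$ is rational and $S\subset\{q_1,\ldots,q_{j-1}\}$. Likewise $E_2=0$ if $j=k$. Otherwise $E_2$ has a positive irrational order in $m'/\Lambda_{S'}+\Q$, where $S'\subset\{q_{j+1},\ldots,q_k\}$. Since $k\geq2$, at least one of them is nonzero. If both are, their orders differ by (H3). By Lemma~\ref{lem:dulac}(ii), the function
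\begin{equation*}
\log D_j(|g_{j-1}|,s)-\log|g_j|=(1+o(1))E_2-(\lambda_j(0)+o(1))E_1
\end{equation*}
therefore has irrational order. By Lemma~\ref{lem:dulac}(iii), it is also a polynomial in $\log s$ and a rational power of $s$, up to an error of arbitrarily high order. This is impossible.
\end{proof}

\subsection{Continuation in two parameters}

The next statement allows a general target point $w$, because we will apply it both to a stable separatrix and to a periodic point of the holonomy.

\begin{proposition}
\label{prop:continuation}
Let $q$ be a saddle, and assume that $\Gamma$ has no contact with a saddle of value larger than $V(q)$. Let $U\subset\R^2$ be open and connected. Let $(G,w):U\to\cH\times\Sigma_q$ be analytic and injective, with $G$ a local diffeomorphism at some point. If the relation $w(u)\in\Gamma_{G(u)}$ holds on a nonempty open set, then it holds on an open subset of $U$ with countable complement.
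\end{proposition}
\begin{proof}
Let $\Omega$ be a component of the interior of the set where the relation holds, and let $B=\partial\Omega\cap U$. If $B$ is countable, then $U\setminus B$ is connected and equals $\Omega$. We assume that $B$ is uncountable and construct a forbidden contact.

Let $u\in B$. If $\Gamma_{G(u)}$ reached $\Sigma_q$, its crossing point would be analytic near $u$. It would agree with $w$ on an open set, hence near $u$, and we would have $u\in\Omega$. So $\Gamma_{G(u)}$ ends at a critical point $q(u)$ above $\Sigma_q$. This point is a saddle, since convergence to a minimum is an open condition.

\emph{Finding a boundary curve.} Let $B'$ be the set of condensation points of $B$, so that $B\setminus B'$ is countable. Choose $u_*\in B'$ such that $q_1=q(u_*)$ has the smallest possible value of $V$. Near $u_*$, let $x(G(u))$ be the coordinate at which $\Gamma$ crosses $\Sigma_{q_1}$, and let $Z$ be its zero set. This set does not meet $\Omega$, so it is a proper analytic subset. Off $Z$, the separatrix descends below $V(q_1)$. Hence $B'\subset Z$ near $u_*$.

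We can therefore find a small disc, centred at a point of $B'$, which $Z$ cuts into two open halves along a smooth analytic curve $\cW$. Each half meets $B$ in a countable set, and stays connected when this set is removed. Thus one half is contained in $\Omega$, up to a countable set.

By compactness, for $u\in\cW$ the point $w(u)$ lies on an unstable separatrix of $X_{G(u)}$. If $G$ were constant on $\cW$, then $w$ would take finitely many values there, contradicting injectivity. So, near a general point of $\cW$, we can choose analytic coordinates $(s,t)$ on $\cH$ such that $G(\cW)\subset\{s=0\}$ and $t\circ G$ is a coordinate on $\cW$. The function $s\circ G$ is not identically zero, and near a general point it vanishes on $\cW$ to a constant order $r$. Changing the sign of $s$ if needed, we obtain analytic coordinates $(\sigma,t)$ on $U$ in which
\begin{equation*}
G(\sigma,t)=(\sigma^r,t),
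\end{equation*}
and in which $\{\sigma>0\}$ lies in $\Omega$ up to a countable set.

\emph{Producing a contact.} For all but countably many $t$, the whole segment $\{\sigma>0\}\times\{t\}$ lies in $\Omega$. If $d\geq4$, the family $s\mapsto(s,t)$ also satisfies (H1)--(H3) for all but countably many $t$. Indeed, a failure means that one of countably many pairs of analytic equations in $t$ holds. If such a pair had uncountably many solutions, it would hold on an arc, contradicting (G1), (G2) or (G3) respectively.

For the remaining $t$, Proposition~\ref{prop:passage} gives an integer $n(t)$ such that $h_G^{n(t)}(x(G))=x(G)$ for $G=(s,t)$ and small $s>0$. Some value $n$ occurs for uncountably many $t$. Let $t_0$ be an interior accumulation point of these. The function $h_G^n(x(G))-x(G)$ is analytic near $(0,t_0)$ and vanishes on infinitely many lines accumulating there, so it is identically zero. Thus $(0,t_0)$ is a contact with $q_1$, although $V(q_1)>V(q)$.
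\end{proof}

\subsection{Excluding contacts}

\begin{proposition}
\label{prop:nocontact}
The separatrix $\Gamma$ has no contact with any saddle.
\end{proposition}
\begin{proof}
Otherwise, choose $q$ with the largest value of $V$ among the saddles with which it has a contact. In coordinates adapted to $q$, let $(\rho_0,\tau_0)$ be such a contact, with separatrix $\Delta$ and period $n$. From now on we only consider contacts with these $\Delta$ and $n$. Write
\begin{equation*}
h^n_G(x)-x=x\,K(x,\rho,\tau).
\end{equation*}
By~\eqref{eq:multiplier}, $K(0,\rho,\tau)=\exp(-2\pi in/\lambda_q)-1$, which depends only on $\rho$. Near a contact we have $K(x(G),G)=0$. Hence $K=0$ and $\partial_\rho K\neq0$ at $(0,\rho_0,\tau)$ for every $\tau>0$. Near each of these points, the zero set of $K$ is a holomorphic graph
\begin{equation*}
\rho=R(x,\tau),\qquad R(0,\tau)=\rho_0 .
\end{equation*}
Near a contact on the line $\rho=\rho_0$, we thus have $\rho=R(x(\rho,\tau),\tau)$. Differentiating in $\rho$, we see that $(\rho,\tau)\mapsto(x(\rho,\tau),\tau)$ is a real local diffeomorphism there, with inverse $(x,\tau)\mapsto(R(x,\tau),\tau)$.

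Let $\tau_1$ be the supremum of the $\tau$ for which $(\rho_0,\tau)$ is a contact. By Proposition~\ref{prop:slowfast}, it is finite. Consider $R$ on a small polydisc around $(0,\tau_1)$, and let $U$ be the set of real points of this polydisc. As $U$ contains a point $(0,\tau)$ coming from a contact, $R$ is real on an open part of $U$, hence on all of $U$. Put
\begin{equation*}
G(x,\tau)=(R(x,\tau),\tau),
\end{equation*}
and let $w(x,\tau)$ be the point of $\Sigma_q$ which has coordinate $x$ for this metric. The map $(G,w)$ is analytic and injective. Near the contact, $G$ is a local diffeomorphism and $w\in\Gamma_G$.

By the choice of $q$, Proposition~\ref{prop:continuation} applies. Hence $w\in\Gamma_G$ in a neighbourhood of $(0,\tau_2)$, for some $\tau_2>\tau_1$. In particular $\Gamma=\Delta$ at $(\rho_0,\tau_2)$, and the crossing coordinate of $\Gamma_{G(x,\tau)}$ equals $x$ near $(0,\tau_2)$. So $G$ is a local diffeomorphism there too, and $K(x(G),G)=0$ near $(\rho_0,\tau_2)$. This metric is a contact, which contradicts the definition of $\tau_1$.
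\end{proof}

\subsection{Summary}

We can now combine steps (II) and (III).

\begin{theorem}
\label{th:metric}
If $V$ is generic, the set of $G\in\cH$ for which $X_G$ has a saddle connection is closed and has measure zero.
\end{theorem}
\begin{proof}
Closedness was noted in Section~\ref{sec:metrics}. If the measure were positive, then by~\eqref{eq:dichotomy} some unstable separatrix $\Gamma$ would coincide with a stable separatrix $\Delta$ of a saddle $q$ on an open subset of $\cH$. By Proposition~\ref{prop:nocontact}, we may apply Proposition~\ref{prop:continuation} with $U=\cH$, the identity map, and the point $w(G)$ where $\Delta_G$ crosses $\Sigma_q$. We get $\Gamma_G=\Delta_G$ for all but countably many $G$. This contradicts Proposition~\ref{prop:slowfast}.
\end{proof}

\section{Verification of the generic conditions}
\label{sec:generic}

It remains to show that almost every potential satisfies Definition~\ref{def:generic}. There can be of the order of $d^2$ saddles, so their Hessians cannot all be prescribed. We will only need to control three of them at a time.

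\subsection{Hessians at up to three critical points}

All codimensions below are those of semialgebraic sets.

\begin{lemma}
\label{lem:hessians}
Let $d\geq4$, $k\leq3$ and $j\leq2$. Let $E$ be a semialgebraic set of $k$-tuples of symmetric matrices, of codimension at least $j$, and invariant under multiplication of each matrix by its own positive scalar. Then the potentials having $k$ distinct critical points, not collinear if $k=3$, whose Hessians form an element of $E$ have codimension at least $j$ in $P_d$.

The potentials with three collinear critical points have codimension at least one. Those for which one of the three is degenerate have codimension at least two.
\end{lemma}
\begin{proof}
Fix three noncollinear points, with barycentric coordinates $b_1,b_2,b_3$. The cubics $b_i^2b_l$ show that the six conditions making them critical are independent. Consider the map sending $V$ to its gradients and Hessians at these points, with values in $\R^{15}$. If a quartic is in its kernel, both partial derivatives are cubics singular at the three points, hence multiples of $b_1b_2b_3$. This product is not a function of a single linear form, so equality of mixed derivatives forces both multiples to vanish. Since $\dim P_4=15$, the rank is at least $14$.

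The Hessians of the potentials critical at the three points therefore fill a subspace $Y\subset\R^9$ of codimension at most one. Suppose that $Y$ is a hyperplane $\ell_1(H_1)+\ell_2(H_2)+\ell_3(H_3)=0$. Affine maps permute the three points, so all three forms $\ell_i$ are nonzero. In particular, any two Hessians are unconstrained. Moreover, one of the three scalings is transverse to $Y$, except on the subspace where all $\ell_i(H_i)$ vanish, which has codimension two in $Y$. In every case, $E$ thus imposes at least $j$ conditions on $Y$. The $2k$ coordinates of the points balance the $2k$ conditions on the gradients, and the first claim follows.

Three collinear critical points impose six independent conditions and depend on five parameters. The example $y(x-x_1)(x-x_2)(x-x_3)$ shows that degeneracy of one of them is a further nontrivial condition.
\end{proof}

\subsection{The conditions (G1) and (G2)}

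The idea is that a relation with fixed rational values cannot survive when exactly one of the saddles involved degenerates. A \emph{fold} is a critical point whose Hessian has rank one, and at which the third derivative along the kernel is nonzero. A small perturbation has at most one saddle near a fold.

\begin{proposition}
\label{prop:G12}
For $d\geq4$, almost every $V$ satisfies (G1) and (G2).
\end{proposition}
\begin{proof}
\emph{Step 1: complexification.} We parameterize $\cH$ by the upper half-plane, through
\begin{equation*}
G=\frac1{\operatorname{Im}\zeta}\begin{pmatrix}|\zeta|^2&\operatorname{Re}\zeta\\ \operatorname{Re}\zeta&1\end{pmatrix},
\end{equation*}
and put $\omega=\bar\zeta$. For a saddle $q_i$, let $N_i(\zeta,\omega)=(\zeta,1)N_{q_i}(\omega,1)^\top$ and $Q_i(\zeta)=N_i(\zeta,\zeta)$. The roots of $Q_i$ give the null directions $(\zeta,1)$. Since $\det N_{q_i}=-1$, we have $N_i^2-Q_i(\zeta)Q_i(\omega)=(\zeta-\omega)^2$. With $r_i=|Q_i(\zeta)|$, equation~\eqref{eq:ratio} gives $\lambda_i=\sigma_i^2$, where
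\begin{equation}
\label{eq:sigma}
r_i^2=Q_i(\zeta)Q_i(\omega),\qquad \sigma_i=\sqrt{-1}\,\frac{N_i+r_i}{\zeta-\omega},\qquad \sigma_i-\frac1{\sigma_i}=T_i=\frac{2\sqrt{-1}\,N_i}{\zeta-\omega}.
\end{equation}
Changing the sign of $r_i$ replaces $\sigma_i$ by $-1/\sigma_i$. Differentiating, we find $\partial_\zeta\log\lambda_i=-2Q_i(\omega)/((\zeta-\omega)r_i)$.

Fix index sets $S,S'$ and positive rationals $c,c'$. If (G1) or (G2) fails with these data, then there are infinitely many $(\zeta,\omega)\in\C^2$, with $\zeta\neq\omega$, such that for some nonzero roots $r_i$ in~\eqref{eq:sigma} we have respectively
\begin{align}
\label{eq:caseA}
&\prod_{i\in S}\sigma_i^2=c,\qquad \prod_{i\in S'}\sigma_i^2=c',\\
\label{eq:caseB}
&\prod_{i\in S}\sigma_i^2=c,\qquad \sum_{i\in S}\frac{Q_i(\zeta)}{r_i}=\sum_{i\in S}\frac{Q_i(\omega)}{r_i}=0 .
\end{align}
Fix one of the two systems, and call a tuple $(V,(q_i))$ \emph{bad} if this system has infinitely many solutions $(\zeta,\omega)$. By Chevalley's theorem, this is a constructible condition on the matrices $N_{q_i}$.

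Let $M$ be the analytic manifold of tuples consisting of $V\in\cP$ and distinct nondegenerate saddles $q_i$ of $V$, one for each index in the system. It projects to $\cP$ by a local diffeomorphism. On a component of $M$, the bad set is a finite Boolean combination of zero sets of analytic functions. So it either has measure zero or is dense. As there are countably many choices of data, it suffices to show that it cannot be dense in a component $M_0$.

\emph{Step 2: degenerating one saddle.} By Lemma~\ref{lem:hessians}, and because the $3$-jet at one point is arbitrary, there is a closed semialgebraic set $Z$ of codimension at least two with the following property. If $V\in\cP\setminus Z$ has a degenerate critical point, then it has only one, and this point is a fold. Moreover, the kernel at the fold and the null directions of the saddles are pairwise distinct and not horizontal.

Take a point of $M_0$ lying over $\cP\setminus Z$, and first keep track of one marked saddle only. Its Hessian can be moved freely among indefinite matrices, and its cubic terms can be chosen freely, without changing $V_d$. So we can deform it to a fold. The potentials obtained by perturbing this fold fill a piece of hypersurface, and a set of codimension two does not disconnect a manifold. Hence we can choose the whole deformation, end point included, in $\cP\setminus Z$.

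Now follow all marked saddles along this path. They stay bounded, so they can be followed until one of them, say $q_j$, tends to a fold. At that moment the others tend to distinct nondegenerate saddles. If the bad set is dense in $M_0$, we obtain a sequence of bad tuples, indexed by $l$, with this limit behaviour. For $i\neq j$, the forms $N_i$ converge. The form $N_j$ is a scalar tending to infinity times a form converging to $(\zeta-a)(\omega-a)$. The number $a$ and the roots of the limits $Q_i$, $i\neq j$, are all distinct.

Each solution set is constructible, infinite, and symmetric in $\zeta$ and $\omega$. Its projection to the $\zeta$-axis therefore has finite complement. We fix $\zeta$ in all these projections, different from $a$ and from the roots of the limits $Q_i$, and outside the finite sets found below. Let $(\zeta,\omega_l)$ be solutions. Along a subsequence, $\omega_l\to\omega_\infty\in\C\cup\{\infty\}$.

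\emph{Step 3: $\omega_\infty\notin\{\zeta,a\}$.} Consider first~\eqref{eq:caseA}. By symmetry we may assume $j\in S'$. If $\omega_\infty=\zeta$, then along a subsequence $r_i\to\varepsilon_iQ_i(\zeta)$ for $i\in S$, with $\varepsilon_i=\pm1$, and
\begin{equation*}
\sigma_i^2\sim\Big(\frac{-4Q_i(\zeta)^2}{(\zeta-\omega_l)^2}\Big)^{\varepsilon_i}.
\end{equation*}
Hence $\sum_S\varepsilon_i=0$ and $\prod_SQ_i(\zeta)^{2\varepsilon_i}=c$. As the roots are distinct, this holds for only finitely many $\zeta$.

If $\omega_\infty=a$, then $\prod_S\sigma_i(\zeta,a)^2=c$ for some choice of square roots. Were this true for infinitely many $\zeta$, it would hold identically on some branch. A loop around a root of $Q_i$ inverts $\sigma_i^2$ and leaves the other factors unchanged, so $\sigma_i$ would be constant. But $T_i(\zeta,a)$ has a pole at $\zeta=a$. Again only finitely many $\zeta$ are excluded.

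Consider now~\eqref{eq:caseB}. The numbers $u_i=Q_i(\zeta)/r_i$ satisfy $\sum_Su_i=0$ and $u_i^2=Q_i(\zeta)/Q_i(\omega_l)$. If $\omega_\infty=a$, then $u_j$ is the only unbounded term, which is impossible. If $\omega_\infty=\zeta$, then along a subsequence
\begin{equation*}
u_i=\varepsilon_i\Big(1+(\zeta-\omega_l)\Big(\frac{Q_i'(\zeta)}{2Q_i(\zeta)}+o(1)\Big)\Big),
\end{equation*}
where $Q_j$ now stands for $(\zeta-a)^2$. It follows that $\sum_S\varepsilon_i=0$, and then that $\sum_S\varepsilon_iQ_i'(\zeta)/Q_i(\zeta)=0$. This rational function has a pole at $a$, so it has finitely many zeros.

\emph{Step 4: conclusion.} Since $\omega_\infty\notin\{\zeta,a\}$, formula~\eqref{eq:sigma} shows that $T_j\to\infty$ while the other $T_i$ stay bounded. So $\sigma_j$ leaves every compact subset of $\C\setminus\{0\}$, and the other $\sigma_i$ stay in one. The product containing $\sigma_j^2$ cannot then be equal to a fixed nonzero constant.
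\end{proof}

\subsection{The condition (G3)}

\begin{proposition}
\label{prop:G3}
For $d\geq4$, almost every $V$ satisfies (G3).
\end{proposition}
\begin{proof}
We use the coordinates~\eqref{eq:adapted}. For each other saddle $q_k$, let $(\zeta_k^\pm,1)$ be its null directions. By Lemma~\ref{lem:hessians}, for almost every $V$ the numbers $|\zeta_k^\pm|$ are finite, nonzero and pairwise distinct. If $A,C$ are the diagonal entries of $N_{q_k}$ and $B$ is the off-diagonal entry, then
\begin{equation*}
\zeta_k^\pm=\frac{-B\pm1}{A},\qquad T_k=\kappa(A\tau+C/\tau)+2\rho B .
\end{equation*}
An arc on which $\lambda_q$ is constant has constant $\rho$. As a function of $\tau\in\C\setminus\{0\}$, $T_k-2i$ vanishes at $(\rho\pm i)\zeta_k^\pm/\kappa$, and $T_k+2i$ vanishes at the conjugate points. These zeros have modulus $|\zeta_k^\pm|$. Thus the zeros of $T_k^2+4$ are simple, and different saddles have different zeros.

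Suppose that $m\Lambda_S-m'/\Lambda_{S'}$ is constant on the arc. We continue this identity around a zero of $T_k^2+4$, with $q_k\in S$. By~\eqref{eq:ratio}, this inverts $\lambda_k$ and changes no other ratio. Hence $\lambda_k^2\equiv1$, which is false because $A\neq0$.
\end{proof}

\subsection{The condition (G4)}

\begin{proposition}
\label{prop:G4}
For $d\geq3$, almost every $V$ satisfies (G4).
\end{proposition}
\begin{proof}
An isometry moves the saddle to the origin and the null direction to the $x$-axis. The potential then lies in the subspace $L$ where $V_x=V_y=V_{xx}=0$ at the origin. Since $L$ has codimension three and the isometry group has dimension three, it suffices to prove the stated properties outside a subset of $L$ of positive codimension. We may assume $V_d(1,0)\neq0$ and $V_{xy}(0)\neq0$.

On a line $y=y_0$, put $f=V_x(\cdot,y_0)$ and $g=V_y(\cdot,y_0)$. The polynomial $f$ has degree exactly $d-1$. Special points are given by $f=f'=0$ or by $f=g=0$. Singular points of $\cC$ are given by $f=f'=g'=0$.

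Let $y_0\neq0$. Adding multiples of $yx^k\in L$, $1\leq k\leq d-1$, changes the lower coefficients of $f$ arbitrarily. So prescribing zeros of $f$, with multiplicities, is either impossible or imposes independent conditions. Adding multiples of $y^2$ and $xy(y-y_0)$ leaves $f$ unchanged and changes $g$ by an arbitrary affine function. Hence two special points on such a line, if possible at all, impose four independent linear conditions and depend on three parameters. A singular point imposes three conditions and depends on two parameters.

Let $y_0=0$. The origin is special and nonsingular, and $f=x^2f_1$. The lower coefficients of $f_1$ are free, and adding multiples of $xy$ changes $g$ by multiples of $x$ without changing $f$. A second special point on this line, if possible at all, imposes two conditions and depends on one parameter. This also excludes singular points on the line, as they are special.
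\end{proof}

\subsection{Summary}

Propositions~\ref{prop:G12}, \ref{prop:G3} and~\ref{prop:G4} together complete step (I).

\begin{theorem}
\label{th:generic}
For every $d\geq3$, almost every $V\in P_d$ is generic in the sense of Definition~\ref{def:generic}.
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

\subsection{Results for the Euclidean metric}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal U_d$ be the set of $V\in\cO$ for which $-\nabla V$ has no saddle connection. It is open by Section~\ref{sec:metrics}. Suppose that $\cO\setminus\mathcal U_d$ has positive measure. By~\eqref{eq:dichotomy}, it has nonempty interior, and by Theorem~\ref{th:generic} this interior contains a generic $V$. Then $V\circ G^{1/2}$ also lies in it for all $G\in\cH$ near the identity. So $X_G$ has a saddle connection for all these $G$, contradicting Theorem~\ref{th:metric}. Hence $\mathcal U_d$ has full measure, and in particular it is dense.
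\end{proof}

We record two consequences. For the equation $dz=-\nabla V(z)\,dt+\varepsilon\,dW$ with small noise, transitions between minima follow orbits of the gradient flow, travelled upwards or downwards~\cite{FreWen12}. By a \emph{minimum energy path} we mean a finite concatenation of heteroclinic orbits, each travelled in either direction, which joins two local minima and contains no local maximum; compare~\cite{CamKohVan11}.

The second consequence uses a theorem of Kotus, Krych and Nitecki~\cite{KotKryNit82}. It implies that a complete smooth planar field without closed orbits is structurally stable in the strong Whitney $C^1$ topology under three conditions. Its equilibria are hyperbolic; every unbounded half-orbit tends to infinity; and the closures of the unions of the stable and of the unstable separatrices, including those of saddles at infinity, meet only at equilibria. A \emph{saddle at infinity} consists of an escaping forward half-orbit and an escaping backward half-orbit lying in its forward prolongational limit set.

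\begin{corollary}
\label{cor:applications}
Let $V\in\mathcal U_d$. This holds almost surely if the coefficients of $V$ have a joint density.
\begin{enumerate}[label=(\roman*)]
\item The critical points along every minimum energy path are alternately minima and saddles, and the path persists under small changes of the coefficients.
\item The field $-\nabla V/(1+|\nabla V|^2)$, which has the same orbits as $-\nabla V$, is structurally stable in the strong Whitney $C^1$ topology.
\end{enumerate}
\end{corollary}
\begin{proof}
No orbit joins two minima or two saddles, and convergence of a separatrix to a minimum is an open condition. This proves (i).

For (ii), each half-orbit either converges to a critical point or satisfies $|V|\to\infty$. If $V\to-\infty$ along a forward half-orbit, its prolongational limit set is empty, because $V$ decreases along all orbits. So there is no saddle at infinity. The finitely many remaining separatrices are distinct orbits, and their closures meet only at equilibria.
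\end{proof}

\subsection{Possible generalizations}

We close with three questions which our proof does not settle.

The first concerns the Poincar\'e compactification. Theorem~\ref{th:main} is a statement about the plane, and says nothing about connections involving equilibria on the equator. Unlike the finite critical points, these equilibria bifurcate as $G$ varies, so additional ways of breaking would have to be examined.

The second concerns other finite-dimensional families of potentials, such as sums of Gaussians. Section~\ref{sec:continuation} uses only analyticity, the finiteness and compactness properties of Section~\ref{sec:metrics}, conditions (G1)--(G3) and Proposition~\ref{prop:slowfast}. For another family which is invariant under linear changes of variables, these are the properties that one would have to verify. Families on the round sphere would need a different deformation.

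The last concerns higher dimensions. In the plane, a persistent connection can only disappear by breaking, and this is what makes a real continuation possible. In dimension three, two persistent tangencies between invariant surfaces could also merge and become complex, and we do not know how to exclude this.

\end{document}
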